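# Nash Flows Over Time with Departure Time Choice: Arbitrary Supply Curves and Hardness of Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the morning commute in a network of Vickrey bottlenecks. Identical users travel from one source to one sink. Each chooses a route and a departure time, and pays for travel time and for arriving early or late. On a single bottleneck, the number of users determines the equilibrium cost.

We show that this fails in networks, for every choice of the standard linear preferences, and already in series-parallel networks without tolls. On a suitable interval of costs, the number of users can follow any prescribed piecewise linear function of the cost, up to an additive constant. A network with $O(p)$ edges can have $2^p$ equilibrium costs, and deciding whether the equilibrium cost is unique is coNP-hard.

## 1 Introduction

In 1969, Vickrey [21] explained the rush hour by two ingredients: a queue in front of a road of limited capacity, and commuters who weigh waiting in this queue against arriving at an inconvenient time. His model is a standard tool of transportation economics. Its predictions rest on the fact that a population of identical commuters has a single equilibrium cost, which rises with the size of the population.

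For one bottleneck, existence and uniqueness were established by Smith [18] and Daganzo [7], and for several user classes by Lindsey [15]. Arnott, de Palma and Lindsey solved the case of linear preferences, for one bottleneck [2] and for parallel routes [3]. Akamatsu, Wada and Hayashi [1] obtained existence and uniqueness results for bottlenecks in series. In general networks, Han, Friesz and Yao [12] proved existence. Frascaria, Olver and Verhoef [9] showed that, within one rush hour, more traffic in the network can come with lower throughput. Frascaria and Olver [8] computed socially optimal flows, whose mass is a continuous and monotone function of a cost horizon.

More is known when departure times are fixed. Koch and Skutella [14] and Cominetti, Correa and Larré [5] described equilibria by thin flows. Olver, Sering and Vargas Koch [16] proved that travel times are unique for one source, one sink and a constant inflow rate. Uniqueness is lost with several commodities, as shown by Iryo [13], and with tolls, as shown by Rosner, Schröder and Vargas Koch [17]. Correa, Cristi and Oosterwijk [6] conjectured that a higher inflow rate never increases the makespan. This holds for a subclass of series-parallel networks [4], but has recently been refuted in general (see the account in [11]).

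These results do not decide whether Vickrey's original prediction survives in networks. With one source, one sink, identical users and no tolls, does the number of users determine the equilibrium cost? To the best of our knowledge, this question has been open.

### 1.1 Our Contribution

We answer the question in the negative. Each of the following results holds in series-parallel networks and for all linear preferences (rational ones in the last item).

- One population can have a whole interval of equilibrium costs (Theorem 7).
- The *supply curve*, which gives the mass of users as a function of the equilibrium cost, can have any piecewise linear shape on an interval (Theorem 9). In particular, more users can go together with a lower cost for everybody.
- A network with $O(p)$ edges can have $2^p$ equilibrium costs, for every mass in an open interval (Theorem 11).
- Deciding whether the cost is unique is coNP-hard, and computing the cost of the worst equilibrium is NP-hard (Theorem 12).

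Our method builds on two ideas. The first, from the analysis of tolls in [17], is to label each vertex by what remains until the sink. We index these labels by the arrival time, as do Graf, Ritter and Vargas Koch [11] and, for bottlenecks in series, Akamatsu et al. [1]. In these coordinates the equilibrium cost prescribes the label of the source, and every queued edge into the sink drains the network at a constant rate.

The second idea is to start from prescribed queues. These also appear in [17], where they are installed by a deficit flow. We let the first half of the rush hour install them, within a true equilibrium. The second half then runs a simple draining process, which we can program.

### 1.2 Structure of the paper

Section 2 contains the model and states a formula for the supply curve of networks that we call highways. Section 3 derives the results above from this formula, and Section 4 proves the formula. Section 5 discusses limitations and open questions.

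## 2 Model

Let $G=(V,E)$ be an acyclic directed graph, possibly with parallel edges, in which every edge lies on a path from the source $s$ to the sink $t$. Edge $e$ has a capacity $\nu_e>0$ and a transit time $\tau_e\ge0$. We write $[z]_+=\max\{z,0\}$.

A *flow over time* consists of nonnegative integrable inflow and outflow rates $f_e^+,f_e^-$ on $\mathbb R$ with bounded support. They conserve flow at every $v\ne s,t$ at almost all times. Let $F_e^\pm(\theta)=\int_{-\infty}^\theta f_e^\pm$. The queue $z_e(\theta)=F_e^+(\theta)-F_e^-(\theta+\tau_e)\ge0$ is served according to

$$f_e^-(\theta+\tau_e)=\begin{cases}\nu_e&\text{if }z_e(\theta)>0,\\ \min\{f_e^+(\theta),\nu_e\}&\text{if }z_e(\theta)=0.\end{cases}$$

A particle entering $e$ at time $\theta$ leaves at time $T_e(\theta)=\theta+\tau_e+z_e(\theta)/\nu_e$. We use the following standard facts [5]. The inflow determines the queue and the outflow. The map $T_e$ is continuous and nondecreasing, and $F_e^-\circ T_e=F_e^+$. Moreover, $f_e^-\le\nu_e$, with equality almost everywhere on $[\theta+\tau_e,T_e(\theta)]$.

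The earliest time at which $t$ can be reached from $v$ is given by

$$A_t(\theta)=\theta,\qquad A_v(\theta)=\min_{e=vw}A_w(T_e(\theta)).$$

An edge is *active* at $\theta$ if it attains this minimum.

Preferences are of the usual $\alpha$-$\beta$-$\gamma$ form, with the value of time $\alpha$ normalized to $1$. Throughout, we fix $0<\beta<1$ and $\gamma>0$, and put $\kappa=1/\beta+1/\gamma$. Arriving at time $\xi$ incurs the penalty $\rho(\xi)=\max\{-\beta\xi,\gamma\xi\}$. Since $\xi+\rho(\xi)$ is strictly increasing, the quickest routes are the cheapest. Departing at time $\theta$ therefore costs

$$K(\theta)=A_s(\theta)-\theta+\rho(A_s(\theta)).$$

The departure rate is $u=\sum_{e\in\delta^+(s)}f_e^+$, and the *mass* of the flow is $\int u$.

**Definition 1.** A flow over time is an *equilibrium with cost $C$* if

- (E1) for every $e$ and almost all $\theta$, $f_e^+(\theta)>0$ implies that $e$ is active at $\theta$;
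- (E2) $K(\theta)\ge C$ for all $\theta$, with equality for almost all $\theta$ with $u(\theta)>0$.

An equilibrium of positive mass has $C>0$. We say that a network has *supply* $M(C)$ at $C>0$ if an equilibrium with cost $C$ exists and all such equilibria have mass $M(C)$. A *direct edge* from $s$ to $t$ has the classical supply curve $\nu\kappa[C-\tau]_+$ [2]. Multiplying all capacities of a network by a constant multiplies its supply by that constant.

**Lemma 2.** *A flow in the parallel composition of two networks is an equilibrium with cost $C$ if and only if both of its restrictions are. In particular, supplies add.*

*Proof.* The two parts share no queue, and $K=\min\{K_1,K_2\}$. Thus $K\ge C$ holds if and only if $K_1,K_2\ge C$. Given this, an edge of part $i$ leaving $s$ is active with $K(\theta)=C$ if and only if it is active within part $i$ and $K_i(\theta)=C$. The conditions at the other vertices are unchanged. ∎

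### 2.1 Thin Flows

Fix $C>0$. A user who arrives at time $\xi$ and pays $C$ must have travelled for

$$D(\xi)=[C-\rho(\xi)]_+ .$$

We call the interval $(-C/\beta,\,C/\gamma)$, on which $D>0$, the *rush*. Its length is $\kappa C$.

The next definition adapts the sink thin flows of [17, 11] to departure time choice. Here $d_v(\xi)$ is the remaining travel time at $v$ of users who arrive at time $\xi$, and $x_e(\xi)$ is their flow on $e$ per unit of arrival time.

**Definition 3.** Let $(d_v)_{v\in V}$ be Lipschitz functions and $(x_e)_{e\in E}$ bounded nonnegative measurable functions on $\mathbb R$. Put $\ell_v(\xi)=\xi-d_v(\xi)$, and call $g_e=d_v-d_w-\tau_e$ the *gap* of $e=vw$. The pair $(d,x)$ is a *thin flow trajectory* with cost $C$ if, almost everywhere,

- (T1) $d_t=0$, $d_s=D$, and $x=0$ outside the rush;
- (T2) $x(\xi)$ is a static $s$-$t$-flow;
- (T3) for $e=vw$ we have $x_e=\nu_e\ell_w'$ if $g_e>0$, $x_e\le\nu_e\ell_w'$ if $g_e=0$, and $x_e=0$ if $g_e<0$;
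- (T4) every $v\neq t$ has an outgoing edge with $g_e\ge0$.

Its mass is $\int\sum_{e\in\delta^-(t)}x_e$.

We often use that a Lipschitz function has derivative zero almost everywhere on each of its level sets. Statements about derivatives and flow rates are meant almost everywhere.

**Lemma 4.** *If a thin flow trajectory with cost $C$ satisfies $\ell_v'\ge1-\beta$ for all $v$, then there is an equilibrium with cost $C$ and the same mass.*

*Proof.* Each $\ell_v$ is a bi-Lipschitz bijection of $\mathbb R$. Let $X_e(\xi)=\int_{-\infty}^\xi x_e$. For $e=vw$ define $F_e^+=X_e\circ\ell_v^{-1}$, so that $f_e^+\circ\ell_v=x_e/\ell_v'$.

Define $\hat z$ by $\hat z\circ\ell_v=\nu_e[g_e]_+$. Where $g_e>0$, (T3) gives $\hat z'=f_e^+-\nu_e$. Where $g_e\le0$, we have $\hat z'=0$ and $f_e^+\le\nu_e$, because $\ell_v'=\ell_w'$ on $\{g_e=0\}$. Before the rush, $\hat z=0$ by (T1) and (T3). So $\hat z$ is the queue generated by $f_e^+$, and

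$$T_e(\ell_v(\xi))=\max\{\ell_w(\xi),\ \ell_v(\xi)+\tau_e\}.$$

By (T4) and induction from the sink, $A_v=\ell_v^{-1}$, and $e$ is active at $\ell_v(\xi)$ exactly if $g_e(\xi)\ge0$. This gives (E1). Also $K(\ell_s(\xi))=\max\{C,\rho(\xi)\}$, which gives (E2).

It remains to check flow conservation. By (T2) it suffices to show $F_e^-(\ell_w(\xi))=X_e(\xi)$. Choose $\xi_0\le\xi$ with $T_e(\ell_v(\xi_0))=\ell_w(\xi)$. On $(\xi_0,\xi)$ we have $T_e\circ\ell_v>\ell_w$, hence $g_e<0$ and $x_e=0$. Thus $F_e^-(\ell_w(\xi))=X_e(\xi_0)=X_e(\xi)$. ∎

### 2.2 Highways

Take capacities $\varepsilon_1,\dots,\varepsilon_n>0$ with sum $\bar\varepsilon\le\gamma$, real *offsets* $\pi_1,\dots,\pi_n$, and a *range* $R\ge0$. Choose

$$P>R+\max_i|\pi_i|,\qquad C_0>nP+\gamma P/\min_i\varepsilon_i . \tag{1}$$

Put $\lambda_1=C_0-nP$ and $\lambda_i=P$ for $i\ge2$. The *highway* with these data has vertices $s=v_0,v_1,\dots,v_n,v_{n+1}=t$ and the following edges.

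| Edge | Ends | Capacity | Transit time |
|---|---|---|---|
| main edge $i$, $1\le i\le n+1$ | $v_{i-1}v_i$ | $1$ | $0$ |
| service edge $i$, $1\le i\le n$ | $v_{i-1}v_i$ | $\bar\nu=(1+\bar\varepsilon)/(1-\beta)$ | $\lambda_i$ |
| exit $i$, $1\le i\le n$ | $v_it$ | $\varepsilon_i$ | $\tau_i=(n+1-i)P-\pi_i>0$ |

A highway is series-parallel. We call $C_0$ its *base cost* and write costs as $C=C_0+y$. Exits with a larger index are *downstream*.

For $i=n,\dots,1$, define the *closing time* $\theta_i(y)$ as the least $\xi\ge0$ with

$$\varepsilon_i\xi+\sum_{k>i}\varepsilon_k\min\{\xi,\theta_k(y)\}\ \ge\ y+\pi_i. \tag{2}$$

Equivalently, the volume $W_i=\varepsilon_i\theta_i$ is the least $w\ge0$ with

$$w+\sum_{k>i}\min\{w\,\varepsilon_k/\varepsilon_i,\ W_k\}\ \ge\ y+\pi_i. \tag{3}$$

Hence $W_i\le[y+\pi_i]_+<P$ for $y\le R$. By (3), the change of $W_i$ between two values of $y$ is at most the change of $y$ plus the changes of all $W_k$ with $k>i$, in absolute value. So $W=\sum_iW_i$ is $2^n$-Lipschitz.

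**Theorem 5.** *For all $y\in(-C_0,R]$, the highway has supply*

$$M(C_0+y)=\kappa(C_0+y)+\frac1\beta\sum_i\varepsilon_i[y+\pi_i]_+ +W(y). \tag{4}$$

The three terms are the flow on the last main edge, on the exits before time $0$, and on the exits after time $0$. The proof is given in Section 4.

## 3 Properties of Nash Flows over Time with Departure Time Choice

By (2), flow through one exit makes all exits upstream of it close earlier. It is therefore added to $W$ once, but may be subtracted many times. All results of this section use this effect.

### 3.1 The Shape of the Supply Curve

**Lemma 6.** *For every $R>0$ and all sufficiently large $C_0$, there is a highway whose supply $M(C_0+y)$ has slope at least $\kappa$ for $y\le0$, is affine on $[-R,0]$, and is affine and strictly decreasing on $[0,R]$.*

*Proof.* Choose $k\ge2$ with $(k-1)^2>4(\kappa+2)$, and $\varepsilon>0$ with $2\varepsilon\le\min\{\beta,\gamma\}$. Put $H=(k+1)/2$ and $\pi=(H-1+2^{k-1})R$.

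We use two blocks of $k$ exits. In each block the capacities are, from upstream to downstream,

$$\varepsilon2^{-1},\ \varepsilon2^{-2},\ \dots,\ \varepsilon2^{-(k-1)},\ \varepsilon2^{-(k-1)} .$$

The capacities from position $j$ to the end of a block sum to $\varepsilon2^{1-j}$. Exits $1,\dots,k$ have offset $\pi$, and exits $k+1,\dots,2k$ have offset $0$.

Let $y\le R$ and $a=[\,y+\pi-H[y]_+]_+$. We claim that

$$\theta_{k+j}=2^{j-1}[y]_+/\varepsilon,\qquad \theta_j=2^{j-1}a/\varepsilon\qquad(1\le j\le k).$$

These times increase within each block, and they give the two blocks the volumes $H[y]_+$ and $Ha$. By the choice of $\pi$ we have $a\ge2^{k-1}[y]_+$, so $\theta_1\ge\theta_{2k}$. Substituting into (2) now verifies the claim.

By (4),

$$M(C_0+y)=\kappa(C_0+y)+\frac\varepsilon\beta\big([y+\pi]_++[y]_+\big)+H[y]_++Ha .$$

Since $\pi\ge R$, the assertions for $y\le0$ follow. On $[0,R]$ the function is affine with slope

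$$\kappa+\frac{2\varepsilon}\beta+1-(H-1)^2\ \le\ \kappa+2-\frac{(k-1)^2}4\ <\ 0. \qquad ∎$$

We call this highway a *peak network*. Let $-\sigma$ be its slope on $[0,R]$. Adding a direct edge with transit time $0$ and capacity $\sigma/\kappa$ gives the *plateau network*. By Lemma 2, its supply is constant for $y\in[0,R]$. This proves the following.

**Theorem 7.** *There are a series-parallel network, a mass $Q$ and an interval of positive length such that every $C$ in the interval is the cost of an equilibrium with mass $Q$.*

**Example 8.** Let $\beta=1/2$ and $\gamma=2$, so $\kappa=5/2$. The calculation above already gives a negative slope for $k=5$ and $\varepsilon=1/16$. Take $R=1$, $\pi=18$, $P=20$ and $C_0=11000$.

The exits of each block have capacities $\frac1{32},\frac1{64},\frac1{128},\frac1{256},\frac1{256}$. The ten exits have transit times $182,162,142,122,102$ and $100,80,60,40,20$. The service edges have capacity $9/4$. The first has transit time $10800$ and the others have transit time $20$.

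| Cost | $\theta_1,\dots,\theta_5$ | $\theta_6,\dots,\theta_{10}$ | Terms of (4) | Mass |
|---|---|---|---|---|
| $11000$ | $288,576,\dots,4608$ | all $0$ | $27500+2.25+54$ | $27556.25$ |
| $11001$ | $256,512,\dots,4096$ | $16,32,\dots,256$ | $27502.5+2.5+51$ | $27556$ |

Add a direct edge with capacity $1/10$ and transit time $0$. The resulting network has 12 vertices and 32 edges. For the mass $30306.25$, every $C\in[11000,11001]$ is an equilibrium cost.

**Theorem 9.** *Let $\varphi:[0,1]\to\mathbb R$ be continuous and piecewise linear with finitely many pieces. There are a series-parallel network and constants $C_0,Q_0$ such that $M(C_0+y)=Q_0+\varphi(y)$ for all $y\in[0,1]$.*

*Proof.* Take $C_0$ large and compose the following networks in parallel.

For each convex kink of $\varphi$ at $y_j$, use a direct edge with transit time $C_0+y_j$. For each concave kink at $y_j$, use a peak network with range $1$ and base cost $C_0+y_j$. Each of these has exactly one kink on $[0,1]$. We scale its capacities so that its jump in slope matches that of $\varphi$.

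The total supply now differs from $\varphi$ by an affine function. We correct the slope upwards with a direct edge of transit time $0$, or downwards with a scaled peak network of base cost $C_0$. If $\varphi$ is constant, the plateau network suffices. ∎

### 3.2 Exponentially Many Equilibria

Theorem 9 spends one subnetwork per kink. By composing maps within one highway, we obtain exponentially many kinks. Creating oscillations by repeated folding is a familiar device for neural networks, see Telgarsky [20].

For a positive integer $\mu$ and $c\in\mathbb R$, let $\phi_{\mu,c}(z)=z-\mu[z-c]_+$.

**Lemma 10.** *Let $\Phi=\phi_{\mu_r,c_r}\circ\dots\circ\phi_{\mu_1,c_1}$, $n=\sum_j\mu_j$ and $R>0$. For all sufficiently large $C_0$, there is a highway with $n$ exits such that*

$$\big|M(C_0+y)-\kappa(C_0+y)-y+\Phi(y)\big|\le1\qquad\text{for all }y\in(-C_0,R].$$

*For rational data, the highway and a sufficient bound on $C_0$ can be computed in time polynomial in $n$ and the input length.*

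*Proof.* Block $j$ consists of $\mu_j$ exits with offset $-c_j$. Block $1$ is furthest downstream, block $2$ lies directly upstream of it, and so on. Fix $P$ as in (1), and choose $\eta\in(0,1)$ with $n\eta\le\gamma$ and $n\eta P(2^n+1/\beta)\le1$. Assign the capacities $\eta,\eta^2,\dots,\eta^n$ block by block, starting with block $1$. Within each block, assign them from upstream to downstream.

Let $B_i$ be the set of exits whose block number is smaller than that of exit $i$. Consider a term $k>i$ in (3).

- If $k\notin B_i$, then $\varepsilon_k\le\eta\varepsilon_i$, so the term is at most $\eta w$.
- If $k\in B_i$, then $\varepsilon_k\ge\varepsilon_i/\eta$, so the term is at most $W_k$, with equality for $w\ge\eta P$.

As $W_i<P$, it follows that

$$\Big|W_i-\Big[y+\pi_i-\sum_{k\in B_i}W_k\Big]_+\Big|\le n\eta P .$$

Let $W_i^0$ solve this recursion without error. Induction from $i=n$ gives $\sum_i|W_i-W_i^0|\le2^nn\eta P$.

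Let $y_j$ be $y$ minus the sum of $W_i^0$ over blocks $1,\dots,j$. Then $y_j=y_{j-1}-\mu_j[y_{j-1}-c_j]_+$, so $\sum_iW_i^0=y-\Phi(y)$. The middle term of (4) is at most $n\eta P/\beta$, and the estimate follows. All numbers involved, including the bound in (1), have polynomial length. ∎

Call a function on $[0,R]$ *programmable* if it equals such a composition $\Phi$ up to an additive constant. The identity is programmable, using $\phi_{1,R}$. Since $\phi_{\mu,c}(z+b)=\phi_{\mu,c-b}(z)+b$, a programmable function stays programmable under each of the following operations:

- adding a constant;
- the cap $z\mapsto\min\{z,c\}=\phi_{1,c}(z)$, which uses one exit;
- the fold $z\mapsto c-|z-c|=\phi_{2,c}(z)$, which uses two exits;
- multiplication by $4$, which uses six exits. We apply twice a map $\phi_{3,c}$ with $c$ below the current range, where it equals $z\mapsto3c-2z$.

A fold at $c$ maps $[0,2c]$ to $[0,c]$. If $c$ is a multiple of $b/2$, it preserves the distance to $b\mathbb Z$. Hence the folds at $2^{r-1}b,\dots,b,b/2$ compute $\operatorname{dist}(z,b\mathbb Z)$ on $[0,2^rb]$.

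**Theorem 11.** *For every $p\ge1$ there are a series-parallel network with $O(p+\log(1+\kappa))$ edges and an open interval of masses, each of which has at least $2^p$ different equilibrium costs.*

*Proof.* Let $R=2^p$, and let $\Lambda$ be the least power of $4$ exceeding $(\kappa+1)R+2$. The function $\Lambda\operatorname{dist}(y,2\mathbb Z)$ is programmable on $[0,R]$ with $O(p+\log\Lambda)$ exits. By Lemma 10, there are a highway and a constant $Q_0$ with

$$\big|M(C_0+y)-Q_0-(\kappa+1)y+\Lambda\operatorname{dist}(y,2\mathbb Z)\big|\le1\qquad(0\le y\le R).$$

At even integers $y$ the supply is at least $Q_0-1$. At odd integers it is at most $Q_0+(\kappa+1)R+1-\Lambda<Q_0-1$. The supply is continuous, so it takes every value strictly between these bounds in each interval $(j,j+1)$, for $0\le j<2^p$. ∎

### 3.3 Deciding Uniqueness

**Theorem 12.** *Fix rational $\beta$ and $\gamma$. Given a series-parallel network with rational data and a mass $Q$, it is coNP-hard to decide whether all equilibria with mass $Q$ have the same cost. It is NP-hard to decide whether one of them has cost at least a given number.*

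*Proof.* We reduce from Simultaneous Incongruences, which is NP-complete [19], [10, problem AN2]. The input consists of integers $1\le a_j\le b_j$ for $j=1,\dots,J$. The question is whether some integer is incongruent to $a_j$ modulo $b_j$ for every $j$. We may assume that $0$ is not a solution.

Let $N=\prod_jb_j$ and $R=N+1$, and put

$$\psi_j(y)=\big[1-\operatorname{dist}(y-a_j,b_j\mathbb Z)\big]_+,\qquad\psi=\sum_j\psi_j .$$

Then $\psi(0)\ge1$. If there is a solution, $\psi$ vanishes at some integer in $(0,N)$. If there is none, then $\psi(y)\ge1/2$ for all real $y$, since an integer nearest to $y$ satisfies one of the congruences.

Let $\Lambda$ be the least power of $4$ that is at least $8J((\kappa+1)R+1)$. We compose three parts in parallel, using one sufficiently large base cost $C_0$.

*First part.* Each function $-\Lambda\psi_j$ is programmable on $[0,R]$ with a polynomial number $n_j$ of exits: fold $y-a_j+b_j$, cap at $1$, subtract $1$ and multiply by $\Lambda$. Lemma 10 gives $J$ highways. On $[0,R]$, their total supply is within $\Lambda/8$ of $Q_1+\Lambda\psi(y)$, where the constant $Q_1$ can be computed in polynomial time. We take $C_0$ large enough that $Q_1>0$.

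*Second part.* Take a plateau network with range $R$, and multiply its capacities by an integer $B$ with $B\kappa>\sum_j2^{n_j}$. Its supply is a constant $Q_2$ on $[0,R]$, and has slope at least $B\kappa$ for $y\le0$.

*Third part.* Set $Q=Q_1+Q_2+\Lambda/4$. Add a direct edge with transit time $C_0+N$ and capacity $2Q/\kappa$.

The construction has polynomial size. We now locate all equilibrium costs for the mass $Q$.

For $y\le0$ the total supply is strictly increasing, by (4) and the Lipschitz bound on $W$. It tends to $0$ as $C\to0$, and it exceeds $Q$ at $y=0$. So there is exactly one equilibrium cost in $(0,C_0]$, and it is smaller than $C_0$.

For $y\ge R$, the third part alone carries more than $Q$, so there is no equilibrium cost in this range.

If the incongruences have no solution, the supply on $[0,R]$ is at least $Q_1+Q_2+3\Lambda/8>Q$. The equilibrium cost is then unique and smaller than $C_0$. If they have a solution $y\in(0,N)$, the supply there is at most $Q_1+Q_2+\Lambda/8<Q$. By continuity, there is then a second equilibrium cost, and it is larger than $C_0$. ∎

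## 4 Computing the Supply Curve of a Highway

We prove Theorem 5 in two steps. First we construct an equilibrium with mass (4). Then we show that every equilibrium with the same cost has this mass.

Fix $C=C_0+y>0$ with $y\le R$, and write $d_i$ and $\ell_i$ for the labels of $v_i$. We denote the flow on main edge $i$ by $m_i$, on service edge $i$ by $r_i$, and on exit $i$ by $x_i$. Further, let

$$S_i=\sum_{k\ge i}x_k,\qquad\Delta_i=d_{i-1}-d_i,\qquad L_i=\lambda_1+\dots+\lambda_i,\qquad L_0=0 .$$

Main edge $i$ has gap $\Delta_i$, and service edge $i$ has gap $\Delta_i-\lambda_i$. Flow conservation reads

$$m_i+r_i=m_{n+1}+S_i\qquad(1\le i\le n). \tag{5}$$

The transit times were chosen so that $C-L_i-\tau_i=y+\pi_i$. If $y+\pi_i>0$ for some $i$, then $y>-P$, and hence $C>L_k$ for all $k$.

### 4.1 An Equilibrium

**Lemma 13.** *There is an equilibrium with cost $C$ and mass (4).*

*Proof.* Let $\Theta=\max_i\theta_i$, so that $\gamma\Theta<\lambda_1$ by (1). For $1\le i\le n$ define

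$$d_i(\xi)=\begin{cases}[D(\xi)-L_i]_+&\text{if }\xi\le0,\\ d_i(0)-\sum_{k\ge i}\varepsilon_k\min\{\xi,\theta_k\}&\text{if }0\le\xi\le\Theta,\\ \min\{d_i(\Theta),D(\xi)\}&\text{if }\xi\ge\Theta.\end{cases}$$

Let $x_i=\varepsilon_i$ on $(-[y+\pi_i]_+/\beta,\ \theta_i)$, and $x_i=0$ elsewhere. During the rush let $m_{n+1}=1$ and

$$(m_i,r_i)=\begin{cases}(1-d_i',\ d_i'+S_i)&\text{if }\xi<\Theta,\\ (1,\ 0)&\text{if }\xi>\Theta.\end{cases}$$

Outside the rush all flows are zero. Equation (5) holds, $\ell_i'\ge1-\beta$, and the mass is (4).

By (2), the gap of exit $i$ is positive exactly on the interval where it carries flow. So (T3) holds for the exits. We check the other edges in three stages. In each stage we find $\Delta_i\ge0$, which also gives (T4).

*Loading ($\xi<0$).* Here $0\le\Delta_i\le\lambda_i$ and $m_i=\ell_i'$. Where $d_i=0$, we have $S_i=0$ and $r_i=0$. Where $d_i>0$, we have $\Delta_i=\lambda_i$ and

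$$0\le r_i=\beta+S_i\le1+\bar\varepsilon=\bar\nu\ell_i' .$$

*Draining ($0<\xi<\Theta$).* If this stage is nonempty, then $C>L_i$ and $\Delta_i(0)=\lambda_i$ for all $i\le n$. We have $m_i=\ell_i'$ and $r_i=0$. The gap $\Delta_1$ has derivative $S_1-\gamma\in[-\gamma,0]$, so it stays in $[0,\lambda_1]$. For $2\le i\le n$ we have $\Delta_i=P-\varepsilon_{i-1}\min\{\xi,\theta_{i-1}\}\in[0,P]$. Finally, $\Delta_{n+1}=d_n\ge\min\{d_n(0),\tau_n\}>0$.

*Clearing ($\xi>\Theta$).* Here $0\le\Delta_i\le\Delta_i(\Theta)$, so $r_i=0$ satisfies (T3). If $\Delta_i>0$, then $d_i<D$, so $d_i'=0$ and $m_i=1=\ell_i'$. If $\Delta_i=0$, then $m_i\le1\le\ell_i'$.

Lemma 4 completes the proof. ∎

### 4.2 All Equilibria

The next lemma is a converse of Lemma 4 for highways. Its first step follows the usual argument from [5, 11]. We give the whole proof because the departure rate is not prescribed here.

**Lemma 14.** *Every equilibrium with cost $C$ in a highway induces a thin flow trajectory with the same cost and mass, in which $\Delta_i\ge0$ for all $i$.*

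*Proof.* Let $\ell_v(\xi)=\max\{\theta:A_v(\theta)\le\xi\}$. This function is strictly increasing and right-continuous, and $A_v(\ell_v(\xi))=\xi$. We have $d_v=\xi-\ell_v\ge0$ and $d_t=0$. For $e=vw$ put $X_e=F_e^+\circ\ell_v$.

*Edges.* Fix $\xi$, and let $\theta^*$ be the largest time with $T_e(\theta^*)=\ell_w(\xi)$. Then $A_v(\theta^*)\le\xi$, so $\theta^*\le\ell_v(\xi)$. For $\theta\in(\theta^*,\ell_v(\xi)]$ we have $A_w(T_e(\theta))>\xi\ge A_v(\theta)$. On this interval $e$ is inactive and has no inflow. Therefore

$$X_e(\xi)=F_e^-(\ell_w(\xi)),\qquad\ell_w(\xi)\le T_e(\ell_v(\xi)). \tag{6}$$

If $g_e(\xi)>0$, then by (6) the outflow equals $\nu_e$ on $[\ell_v(\xi)+\tau_e,\ell_w(\xi)]$. If $g_e(\xi)<0$, the outflow vanishes on $[\ell_w(\xi),\ell_v(\xi)+\tau_e]$, because $F_e^-(\ell_v(\xi)+\tau_e)\le X_e(\xi)$. By right-continuity, for all $\xi'>\xi$ close enough to $\xi$,

$$X_e(\xi')-X_e(\xi)=\begin{cases}\nu_e\,(\ell_w(\xi')-\ell_w(\xi))&\text{if }g_e(\xi)>0,\\ 0&\text{if }g_e(\xi)<0.\end{cases} \tag{7}$$

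In every case the increment is at most $\nu_e(\ell_w(\xi')-\ell_w(\xi))$.

By (6), the increments of $X$ are static $s$-$t$-flows. The graph is acyclic and the flow rate into $t$ is bounded, so every $X_e$ is Lipschitz. Put $x_e=X_e'$. This gives (T2) and the correct mass.

*Vertices.* Suppose that, just after $\xi$, $X$ is constant on all edges leaving $v_i$. Then it is constant on all edges further downstream as well. By (7), none of the main edges $i+1,\dots,n+1$ has positive gap at $\xi$. Hence $d_i(\xi)=0$. We apply this observation twice.

First, suppose $\Delta_i(\xi)<0$ for some $i\le n$. Both edges entering $v_i$ then have negative gap. By (7) and the observation, $d_i(\xi)=0$, which contradicts $d_i(\xi)>d_{i-1}(\xi)\ge0$. So $\Delta_i\ge0$ for all $i$, and (T4) holds.

Second, (E2) at time $\ell_0(\xi)$ gives $d_0(\xi)\ge D(\xi)$. A user who departs at time $\theta$ and arrives at time $\xi$ has $\theta\le\ell_0(\xi)$, and so pays at least $d_0(\xi)+\rho(\xi)$. Thus $X$ is constant on every interval on which $d_0+\rho>C$. If $d_0(\xi)>D(\xi)$, there is such an interval just after $\xi$. The observation then gives $d_0(\xi)=0$, a contradiction. Hence $d_0=D$, and $x=0$ outside the rush. This is (T1).

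*Regularity.* Let $\xi<\xi'$. The outflow of main edge $e=v_{i-1}v_i$ equals $1$ on $[\ell_{i-1}(\xi'),\ell_i(\xi')]$, so

$$\ell_i(\xi')\le\max\{\ell_{i-1}(\xi'),\ell_i(\xi)\}+X_e(\xi')-X_e(\xi).$$

Since $\ell_{i-1}(\xi)\le\ell_i(\xi)$, the increment of $\ell_i$ is at most the sum of the increments of $\ell_{i-1}$ and $X_e$. As $\ell_0$ is Lipschitz, so are all labels. Now (7) gives (T3). ∎

**Lemma 15.** *Every thin flow trajectory with cost $C$ and $\Delta_i\ge0$ for all $i$ has mass (4).*

*Proof.* All labels vanish outside the rush. We argue within the rush.

*Step 1: the last main edge is saturated.* If $d_n>0$, then $m_{n+1}=1$ by (T3). Otherwise let $j\ge1$ be the least index with $d_j=0$. Then $\Delta_j>0$, so $m_j=1-d_j'=1$. Exits $j,\dots,n$ have negative gap, so $S_j=0$. By (5) we get $m_{n+1}\ge1$, and hence $m_{n+1}=1$.

Put $\iota_i=\ell_i'-m_i\ge0$, which vanishes where $\Delta_i>0$. Then (5) becomes

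$$d_i'=r_i-\iota_i-S_i. \tag{8}$$

*Step 2: loading.* We prove by induction on $i$ that $d_i'>0$ implies both $d_i=D-L_i$ and $d_i'=D'$. This is trivial for $i=0$.

Suppose it holds for $i-1$, so that $\ell_{i-1}'\ge1-\beta$. Where $\Delta_i>\lambda_i$, (T3) and (5) give $(1+\bar\nu)\ell_i'\le1+\bar\varepsilon$. There, $\ell_i'\le1-\beta$ and $\Delta_i'=\ell_i'-\ell_{i-1}'\le0$. Hence $\Delta_i\le\lambda_i$ at all times. If $d_i'>0$, then $r_i>0$ by (8). So $\Delta_i=\lambda_i$ and $d_i'=d_{i-1}'$, and the induction hypothesis applies.

The bounds $\Delta_i\le\lambda_i$ give $d_i\ge[D-L_i]_+$. For $\xi\le0$, the difference of the two sides starts at zero and cannot grow while it is positive. Thus $d_i=[D-L_i]_+$ for $\xi\le0$. By (T3), exit $i$ carries the volume $\varepsilon_i[y+\pi_i]_+/\beta$ before time $0$.

*Step 3: service edges are unused after time $0$.* Suppose $r_i>0$. Then $\Delta_i=\lambda_i$ and $\iota_i=0$, so $d_{i-1}'=d_i'>-S_i$. For $i\ge2$, equation (8) and $S_{i-1}\ge S_i$ force $r_{i-1}>0$. Repeating the argument, we reach $-\gamma=D'>-S_1\ge-\bar\varepsilon$, a contradiction.

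*Step 4: draining.* For $\xi>0$ we now have $d_i'=-\iota_i-S_i\le-x_i$. In particular, $x_i=0$ on $\{d_i=\tau_i\}$. So exit $i$ is saturated until the first time $\theta_i^*\ge0$ with $d_i\le\tau_i$, and is unused afterwards. Moreover, $\varepsilon_i\theta_i^*\le[y+\pi_i]_+<P$.

If $y+\pi_i\le0$ for all $i$, then $\theta_i^*=0=\theta_i$ and we are done. Otherwise $\Delta_i(0)=\lambda_i$ for all $i\le n$. Consider the interval $[0,P/\min_k\varepsilon_k]$, which contains every $\theta_i^*$.

On this interval $\Delta_1\ge\lambda_1-\gamma\xi>0$ by (1). So the interval lies in the rush, and $\iota_1=0$ on it. If $\iota_{i-1}=0$, then $\Delta_i'=\iota_i-x_{i-1}$. Hence $\Delta_i\ge P-\varepsilon_{i-1}\theta_{i-1}^*>0$, and $\iota_i=0$. By induction all $\iota_i$ vanish on the interval, and there

$$d_i(\xi)-\tau_i=y+\pi_i-\sum_{k\ge i}\varepsilon_k\min\{\xi,\theta_k^*\}.$$

The times $\theta_i^*$ therefore satisfy the recursion (2), and so $\theta_i^*=\theta_i$. The exits carry the volume $W(y)$ after time $0$. Together with Steps 1 and 2, this gives (4). ∎

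*Proof of Theorem 5.* Lemma 13 provides an equilibrium with cost $C_0+y$ and mass (4). By Lemmas 14 and 15, every equilibrium with this cost has the same mass. ∎

## 5 Discussion

In a network of Vickrey bottlenecks, the size of the population does not determine the equilibrium cost, even with a single commodity and identical users. In our constructions each cost in the relevant range determines the mass, so the multiple costs come from a supply curve that fails to increase.

The relative differences between the costs we exhibit are small, about $10^{-4}$ in Example 8. We have not determined how large the ratio of two equilibrium costs can be. The masses in Theorem 11 fill an open interval, but our highways have exactly equal capacities on their main edges, and we have not analyzed perturbations of these. We have also treated only linear penalties for early and late arrival.

Finally, which topologies guarantee a unique cost? Parallel edges do, and series-parallel networks do not. A characterization by forbidden minors, like the one for Braess's paradox in [4], would locate the boundary.
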